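\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Co}{C_0^\infty}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof}\quad}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf BSDE and non-sectorial forms:\\ the case of locally integrable coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We solve the parabolic system
$$(\partial_t+L)u+f(\cdot,\cdot,u,\nabla u\sigma)=0\ \text{ on }[0,T]\times\R^d,\qquad u_T=\phi,$$
with $f$ monotone in $u$ and Lipschitz in $\nabla u\sigma$, for divergence form operators $L$ whose coefficients are only locally integrable and whose second order part may degenerate or vanish. The assumptions on $L$ are closability and G\aa rding's inequality. They place no restriction on the antisymmetric part of its form. This removes from a theorem of R.-C. Zhu the square integrability of the drift, the requirement that the drift lie in the range of $\sigma$, and the hypothesis that a semigroup exists. The main step selects a sub-Markovian evolution family from weak limits, without uniqueness or strong compactness. In the conservative case we represent the solution by a BSDE and show that martingale representation is equivalent to the energy equality. Uniqueness of weak solutions and martingale representation can both fail for drifts in weak $L^2$.
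\end{abstract}

\noindent{\footnotesize{\bf Keywords}: quasi-linear parabolic systems, backward stochastic differential equations, generalized Dirichlet forms, singular drift, Markov selection, martingale representation}

\section{Introduction}

This paper concerns the system
$$(\partial_t+L)u+f(\cdot,\cdot,u,\nabla u\sigma)=0\ \text{ on }[0,T]\times\R^d,\qquad u_T=\phi,\eqno(1.1)$$
for an $\R^l$-valued function $u$. The operator $L$ is formally given by $-(Lu,v)=\E(u,v)$, where
$$\E(u,v)=\int\big(\langle\nabla u\sigma,\nabla v\sigma\rangle+\langle B,\nabla u\rangle v+cuv\big)\,dm,\qquad u,v\in\Co(\R^d).\eqno(1.2)$$
Here $m$ is a Radon measure and $c\ge0$. The form is defined as soon as $|\sigma|^2$, $|B|$ and $c$ are locally integrable.

For regular coefficients, Pardoux and Peng \cite{PP} connected (1.1) with backward stochastic differential equations (BSDE). Measurable uniformly elliptic coefficients were treated in \cite{L,ZR}, and degenerate symmetric operators by Bally, Pardoux and Stoica \cite{BPS}. The closest work to ours is that of Zhu \cite[Theorems 3.8 and 3.11]{Z}, who left the sectorial framework by using the generalized Dirichlet forms of \cite{St}. There $B=\sigma\sigma^*(b+\hat b)$, where $\hat b$ gives a sectorial form and $|b\sigma|\in L^2(m)$. The existence of a suitable semigroup is a hypothesis, and $m$ is finite or, under a Sobolev inequality and further conditions, Lebesgue measure. The infinite dimensional version \cite{Z2} keeps the square integrability and the semigroup hypothesis. Klimsiak \cite{K} allows measure data, for sectorial forms and nonlinearities without the gradient.

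We prove that (1.1) has a bounded solution of finite energy whenever $\E$ satisfies G\aa rding's inequality and its second order part and its symmetric part are closable (Theorem 3.4). The measure $m$ is arbitrary. In particular, every divergence-free $B\in L^1_{\rm loc}(m)$ is allowed, however degenerate $\sigma$ is. The two theorems of \cite{Z} just quoted are special cases.

For the linear equation with a rough drift, existence by weak limits is classical; see \cite{DL,BCC}. Weak limits, however, respect neither nonlinear terms nor the composition of solution operators, and there is no compactness when $\sigma$ degenerates. Renormalization \cite{DL,A} needs a derivative of $B$, and uniqueness is false in general \cite{D,Zh,MS}. Hilbert space methods yield contraction semigroups for bounded divergence-free fields \cite{P}, but they give no maximum principle. We need one, both for $f$ and for the product $uB$ to make sense.

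Section 2 overcomes this by a selection theorem. We construct sub-Markovian solution operators with $P_{s,t}=P_{s,\tau}P_{\tau,t}$ for almost every $\tau$ (Theorem 2.6). Markov selection goes back to Krylov \cite{Kr}, and a version at almost every time appears in \cite{FR}. Those selections are made separately for each starting point and need not preserve estimates in $L^2(m)$. We use instead a minimal compact set and Baire's theorem, a device known from Banach space theory \cite{Al,KM}. Section 3 solves (1.1). Since no local energy identity is available, we obtain the $L^\infty$ bound from scalar truncations averaged over directions.

Sections 4 and 5 treat conservative evolutions. The solution satisfies a BSDE with an additional orthogonal martingale. This term vanishes for all data exactly when the energy equality holds. For a process with bounded paths this is so whenever $B=\sigma\beta$ with $\beta\in L^2_{\rm loc}(m)$, and the core condition in hypothesis (A5) of \cite{Z} is not needed. Section 6 shows that uniqueness of weak solutions and martingale representation can fail when $\beta$ is only in weak $L^2$.

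We do not know whether the evolution can always be chosen to be a semigroup; it is one under condition (S) below. Also, our probabilistic statements hold under $P^m$, whereas \cite{Z} treats quasi-every starting point.

\section{Preliminaries}

Let $m$ be a Radon measure on $\R^d$. Let $\sigma:\R^d\to\R^d\otimes\R^k$, $B:\R^d\to\R^d$ and $c\ge0$ be measurable, with $|\sigma|^2,|B|,c\in L^1_{\rm loc}(m)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2=L^2(m)$, and $Dv=\nabla v\sigma$. The letter $K$ denotes constants that may vary. The following two conditions are assumed throughout.

\medskip
\noindent(A1) The form $(Du,Dv)$, $u,v\in\Co$, is closable on $L^2$.

\smallskip
\noindent(G) There are $c_1>0$, $c_2\ge0$ with $c_1\|Dv\|^2\le\E(v,v)+c_2\|v\|^2$ on $\Co$, and the form $\tilde\E(u,v)=\frac12(\E(u,v)+\E(v,u))$ is closable on $L^2$.
\medskip

By (A1), $D$ extends to a closed operator on a Dirichlet space $F^a$, with the usual chain and product rules. Each $Du$ equals $\psi\sigma$ for some measurable $\psi$, which can be taken jointly measurable if $u$ depends on time \cite[Proposition 2.3]{BPS}. We then write $\psi\in\tilde\nabla u$. Let $F\subset F^a$ be the domain of the closure of $\tilde\E$, and $bF$ its bounded elements. Put $Q(u)=\tilde\E(u,u)$ on $F$ and $Q=\infty$ elsewhere. The next condition is assumed only where stated.

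\medskip
\noindent(S) $|\E(u,v)|\le K\|u\|_F(\|v\|_F+\|v\|_\infty)$ for $u,v\in\Co$.

\hd{Remark 2.1} (i) Suppose that $\int\langle B,\nabla v\rangle dm=-\int v\,{\rm div}_mB\,dm$ on $\Co$, with ${\rm div}_mB\in L^1_{\rm loc}(m)$ and $c-\frac12{\rm div}_mB$ bounded below. Then (G) follows from (A1), because $Q(v)=\|Dv\|^2+\int(c-\frac12{\rm div}_mB)v^2dm$.

(ii) Conditions (A1)--(A3) of \cite{Z} imply (G) and (S); see Appendix B.

(iii) Replacing $u_t$ by $e^{-c_2(T-t)}u_t$ replaces $c$ by $c+c_2$ and preserves our hypotheses on $f$. {\it We therefore take $c_2=0$.} Then $Q\ge c_1\|D\cdot\|^2$, and $Q$ is convex and lower semicontinuous on $L^2$.

\hd{Lemma 2.2} Every $u\in bF$ is the limit in $F$ of a uniformly bounded sequence in $\Co$.

\pf Choose a smooth $\vartheta$ that vanishes on $[-\|u\|_\infty,\|u\|_\infty]$ and equals $\pi/2$ outside a compact set. The functions $\theta_1(y)=y\cos\vartheta(y)$ and $\theta_2(y)=y\sin\vartheta(y)$ are Lipschitz, and $\theta_1$ is bounded. For $v\in\Co$, the quantity $Q(v)-\|Dv\|^2$ depends linearly on $v^2=\theta_1(v)^2+\theta_2(v)^2$. Hence
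$$Q(\theta_1(v))+Q(\theta_2(v))\le Q(v)+K\|Dv\|^2\le KQ(v).$$
If $v_n\to u$ in $F$, then $\theta_1(v_n)$ is bounded in $F$ and tends to $u$ in $L^2$. Suitable convex combinations converge in $F$.\eop

For $u\in bF$ and $v\in\Co$ put
$$\E(u,v)=2\tilde\E(u,v)-(Du,Dv)-\int u\,(\langle B,\nabla v\rangle+cv)\,dm.$$
This extends (1.2). By Lemma 2.2 it is the only extension continuous under bounded convergence in $F$. For divergence-free $B$ it is the usual distributional expression. If $v$ is supported in $\{|x|\le R\}$, then
$$|\E(u,v)|\le K_R\|v\|_{C^1}\big(Q(u)^{1/2}+\|u\|_\infty\big).\eqno(2.1)$$
Moreover, if $u^n$ is uniformly bounded and tends to $u$ weakly in $L^2(s,t;F)$, then
$$\int_s^t\E(u^n_r,v)\,dr\to\int_s^t\E(u_r,v)\,dr.\eqno(2.2)$$

\subsection{Linear Equations}

\hd{Definition 2.3} Let $\phi\in L^2\cap L^\infty$ and $h\in L^1(0,T;L^2)$. A {\it weak solution} with data $(\phi,h)$ is a bounded function $u\in L^2(0,T;F)$, weakly continuous from $[0,T]$ to $L^2$, such that
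$$(u_s,v)+\int_s^T\E(u_r,v)\,dr=(\phi,v)+\int_s^T(h_r,v)\,dr,\qquad s\in[0,T],\ v\in\Co.$$

\hd{Definition 2.4} A {\it solution family} is a family $U=(U_{s,t})_{0\le s\le t\le T}$ of linear operators on $L^2$, weakly continuous in $(s,t)$, such that:

\smallskip
\noindent(P1) $0\le g\le1$ implies $0\le U_{s,t}g\le1$;

\noindent(P2) $\|U_{s,t}g\|^2+2\int_s^tQ(U_{r,t}g)\,dr\le\|g\|^2$ for $g\in L^2$;

\noindent(P3) $(U_{s,t}g,v)+\int_s^t\E(U_{r,t}g,v)\,dr=(g,v)$ for $g\in L^2\cap L^\infty$, $v\in\Co$.

\smallskip
\noindent It is an {\it evolution} if there is a set $\TT\subset[0,T]$ of full measure, containing $0$ and $T$, such that

\smallskip
\noindent(P4) $U_{s,t}=U_{s,\tau}U_{\tau,t}$ whenever $s\le\tau\le t$ and $\tau\in\TT$.
\medskip

For $v\in\Co$, (P1)--(P3) and (2.1) give $(v-U_{s,t}v,v)\le K_v\sqrt{t-s}$. By density, each $g\in L^2$ has a nondecreasing modulus $\omega_g$, independent of $U$, with $\omega_g(0+)=0$ and
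$$\|U_{s,t}g-g\|^2\le2(g-U_{s,t}g,g)\le\omega_g(t-s)^2.\eqno(2.3)$$

Let $\mathcal S$ be the set of solution families of the form $U_{s,t}=j_s^*j_t$, where the $j_t$ are isometries of $L^2$ into some Hilbert space. By the Kolmogorov decomposition, this means that the operator kernel $U$, extended by $U_{t,s}=U_{s,t}^*$, is positive definite. We give $\mathcal S$ the topology of weak operator convergence at each $(s,t)$. For $\theta\in[0,T]$ define the Markov concatenation (compare \cite{BJ})
$$(U*_\theta V)_{s,t}=\begin{cases}U_{s,t},&t\le\theta,\\ U_{s,\theta}V_{\theta,t},&s\le\theta\le t,\\ V_{s,t},&\theta\le s.\end{cases}$$

\hd{Proposition 2.5} The space $\mathcal S$ is nonempty, compact and metrizable. Each $*_\theta$ maps $\mathcal S\times\mathcal S$ to $\mathcal S$ and is separately continuous.

\pf Appendix A shows that $\mathcal S$ is nonempty. By (2.3), $\|j_tg-j_sg\|\le\omega_g(|t-s|)$. Hence, for fixed $g,g'$, the functions $(s,t)\mapsto(U_{s,t}g,g')$, $U\in\mathcal S$, are equicontinuous. Positive definiteness and (P1) pass to weak limits. So does (P2), by Fatou's lemma, and (P3), by (2.2). The Arzel\`a--Ascoli theorem and the separability of $L^2$ give compactness and metrizability.

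For $U*_\theta V$, (P1) is clear, and (P2), (P3) follow by adding the relations on $[s,\theta]$ and $[\theta,t]$. Write the Hilbert spaces of $U$ and $V$ as $L^2\oplus H_1$ and $L^2\oplus H_2$, where in both cases $j_\theta$ is the inclusion of $L^2$. In $L^2\oplus H_1\oplus H_2$ use the isometries of $U$ before $\theta$ and those of $V$ after $\theta$. They represent $U*_\theta V$. Separate continuity is immediate.\eop

\subsection{Solution of the Linear Equation}

\hd{Theorem 2.6} An evolution exists.

\pf By Zorn's lemma there is a minimal nonempty closed set $\mathcal C\subset\mathcal S$ that is stable under all the operations $*_\theta$. Put
$$\Delta^V_{s,\tau,t}=V_{s,t}-V_{s,\tau}V_{\tau,t},\qquad
\mathcal G(t,g,\varepsilon)=\{V\in\mathcal C:\|\Delta^V_{s,\tau,t}g\|\le\varepsilon\text{ for all }s\le\tau\le t\}.$$
For $W=U*_\theta V$ and $\theta\le t$ we have
$$\Delta^W_{s,\tau,t}=\begin{cases}\Delta^V_{s,\tau,t},&\theta\le s,\\ U_{s,\theta}\Delta^V_{\theta,\tau,t},&s\le\theta\le\tau,\\ \Delta^U_{s,\tau,\theta}V_{\theta,t},&\tau\le\theta.\end{cases}\eqno(2.4)$$

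{\bf Step 1}: {\it Finitely many sets $\mathcal G(t_j,g_j,\varepsilon)$, $\varepsilon>0$, have a common point.}

Call $(a,V)\in[0,T]\times\mathcal C$ good if $\|\Delta^V_{s,\tau,t_j}g_j\|\le\varepsilon$ for all $j$ and $a\le s\le\tau\le t_j$. Every $(T,V)$ is good. Say that $(a',V')$ strictly extends $(a,V)$ if $a'<a$ and $V'_{s,t}=V_{s,t}$ for $s\ge a$.

Take a chain of good pairs without a largest element, and let $a_\infty$ be the infimum of their first entries. By compactness, some $V\in\mathcal C$ agrees with each member $(a,V')$ of the chain for $s\ge a$. The pair $(a_\infty,V)$ is good: the case $s=a_\infty<\tau$ follows by weak continuity in $s$, and $\Delta^V_{s,s,t}=0$. So there is a maximal good pair $(a,V)$.

Suppose $a>0$. Put $W=V*_aV$ and $w_j=V_{a,t_j}g_j$ for $t_j\ge a$. Choose $a'<a$ so that $[a',a)$ contains no $t_j$ and $3\omega_{w_j}(a-a')\le\varepsilon$ for all these $j$. Then $(a',W)$ is good. Indeed, the first two cases of (2.4) are controlled by the goodness of $(a,V)$, and the third by (2.3). This contradicts maximality, so $a=0$.

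{\bf Step 2}: {\it Each $\mathcal G(t,g,\varepsilon)$ is dense in $\mathcal C$.}

Let $\mathcal C'$ be the intersection of the closures of all these sets. It is closed, and nonempty by Step 1. By minimality it suffices to show that $U*_\theta V\in\mathcal C'$ for $U,V\in\mathcal C'$. Fix $(t,g,\varepsilon)$ and an open neighbourhood $O$ of $U*_\theta V$.

If $\theta\ge t$, choose $U'\in\mathcal G(t,g,\varepsilon)$ with $U'*_\theta V\in O$. This family also lies in $\mathcal G(t,g,\varepsilon)$. If $\theta<t$, first choose $V'\in\mathcal G(t,g,\varepsilon)$ with $U*_\theta V'\in O$. Then choose $U'\in\mathcal G(\theta,V'_{\theta,t}g,\varepsilon)$ with $U'*_\theta V'\in O$. By (2.4), $U'*_\theta V'\in\mathcal G(t,g,\varepsilon)$. These choices use only separate continuity.

{\bf Step 3}: {\it A generic element of $\mathcal C$ is an evolution.}

For fixed $(t,g)$, the map $\Psi(V)=V_{\cdot,t}g$ is continuous from $\mathcal C$ to $L^2(0,t;L^2)$ with its weak topology. Its norm is lower semicontinuous, hence continuous at the points of a dense $G_\delta$ set. At such points $\Psi$ is norm continuous. By Baire's theorem, some $P\in\mathcal C$ is such a point for all $(t,g)$ in a countable dense subset of $[0,T]\times L^2$.

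Fix one of these pairs. By Step 2 there are $V^n\in\mathcal G(t,g,1/n)$ with $V^n\to P$. Along a subsequence, $V^n_{\tau,t}g\to P_{\tau,t}g$ in norm for almost every $\tau\le t$. For such $\tau$ and every $s\le\tau$,
$$V^n_{s,\tau}V^n_{\tau,t}g\to P_{s,\tau}P_{\tau,t}g\quad\text{weakly}.$$
Hence $\Delta^P_{s,\tau,t}g=0$. Discard the countably many null sets of times $\tau$. Then (P4) follows by weak continuity in $(t,g)$.\eop

From now on $P$ is any evolution. A partition $\pi=(t_i)$ of $[s,t]$ has all its points, except possibly $s$, in $\TT$. Limits in $\pi$ are taken along sequences with mesh tending to zero, and $P_i=P_{t_i,t_{i+1}}$. Call a bounded path $g:[s,t]\to L^2$ {\it regular} if its restriction to $\TT$ is norm continuous at almost every point. A weakly continuous path is regular if its norm has bounded variation on $\TT$. Put
$$g^\pi_r=P_{r,t_{i+1}}g_{t_{i+1}}\quad(t_i<r\le t_{i+1}),\qquad
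\Lambda_\pi(g)=\sum_i\big(\|g_{t_{i+1}}\|^2-\|P_ig_{t_{i+1}}\|^2\big).$$

\hd{Lemma 2.7} If $g$ is regular, then $2\int_s^tQ(g_r)\,dr\le\liminf\Lambda_\pi(g)$. If in addition $\Lambda_\pi(g)$ is bounded, then $g^\pi\to g$ weakly in $L^2(s,t;F)$.

\pf By (2.3), $\|g^\pi_r-g_r\|\le\|g_{t_{i+1}}-g_r\|+\omega_{g_r}(t_{i+1}-r)\to0$ for almost every $r$. By (P2), $2\int_s^tQ(g_r^\pi)\,dr\le\Lambda_\pi(g)$. Apply Fatou's lemma and weak compactness.\eop

\hd{Proposition 2.8} Let $\phi\in L^2$, $h\in L^1(0,T;L^2)$ and
$$u_s=P_{s,T}\phi+\int_s^TP_{s,r}h_r\,dr.\eqno(2.5)$$
Let $w=u$, or $w=(u-\kappa)^+$ with $\kappa\ge0$. Then for all $s\in[0,T]$,
$$\|w_s\|^2+2\int_s^TQ(w_r)\,dr\le\|w_T\|^2+2\int_s^T(h_r,w_r)\,dr.\eqno(2.6)$$
If $\phi$ and $h$ are bounded, then $u$ is a weak solution with data $(\phi,h)$.

\pf The path $u$ is weakly continuous. By (P4), $u_s=P_{s,t}u_t+\int_s^tP_{s,r}h_rdr$ for $t\in\TT$. Thus $\|u_s\|-\int_s^T\|h_r\|dr$ is nondecreasing on $\TT$, and $u$, $w$ are regular.

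Write $w=\theta(u)$ and $H_i=\int_{t_i}^{t_{i+1}}P_{t_i,r}h_rdr$. By (P1), $P_i(g-\kappa)^+\ge(P_ig-\kappa)^+$. In both cases $\theta^2$ is convex with derivative $2\theta$. Therefore
$$\|P_iw_{t_{i+1}}\|^2\ge\|\theta(u_{t_i}-H_i)\|^2\ge\|w_{t_i}\|^2-2(w_{t_i},H_i),$$
and so
$$\Lambda_\pi(w)\le\|w_T\|^2-\|w_s\|^2+2\sum_i(w_{t_i},H_i).\eqno(2.7)$$
The sum tends to $\int_s^T(w_r,h_r)dr$ by (2.3) and dominated convergence. Lemma 2.7 gives (2.6). For the last assertion, integrate (P3) for $P_{s,r}h_r$ with respect to $r$. Fubini's theorem applies by (2.1) and (P2).\eop

\section{The Non-linear Equation}

Let $f:[0,T]\times\R^d\times\R^l\times(\R^l\otimes\R^k)\to\R^l$ be measurable and put $f^0=f(\cdot,\cdot,0,0)$. We often omit the variables $(t,x)$. Operators act componentwise, $Q$ is summed over the components, and
$$\|u\|_T^2=\sup_{t\le T}\|u_t\|^2+\int_0^TQ(u_t)\,dt.$$

\hd{Definition 3.1} Let $u\in L^2(0,T;F)^l$ and suppose that $h=f(u,Du)$ belongs to $L^1(0,T;L^2)^l$. We call $u$ a {\it weak solution} of (1.1) if its components satisfy Definition 2.3. We call it a {\it mild solution} relative to $P$ if it satisfies (2.5).

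\subsection{The Case of Lipschitz Conditions}

\hd{Proposition 3.2} Let $f$ be uniformly Lipschitz in $(y,z)$, with $|f|\le K(1+|y|)$ and $f^0\in L^2(dt\,dm)$. Let $\phi\in L^2\cap L^\infty$. Then (1.1) has a bounded mild solution, and it is a weak solution.

\pf Let $\Gamma u$ be the right side of (2.5) with $h=f(u,Du)$. On $[T-\delta,T]$, (2.6) bounds the energy norm of $\Gamma u-\Gamma u'$ by
$$K\int_{T-\delta}^T\|f(u,Du)-f(u',Du')\|\,dr.$$
This is at most $K\sqrt\delta$ times the energy norm of $u-u'$. So $\Gamma$ is a contraction for some $\delta$ independent of $\phi$. By (P1) it preserves the closed set $\{\|u_s\|_\infty\le p(s)\text{ for all }s\}$, where $p(s)=\|\phi\|_\infty+K\int_s^T(1+p(r))\,dr$. Its fixed point is therefore bounded. By (P4) we can repeat the argument on finitely many intervals with endpoints in $\TT$. Since $h$ is bounded, Proposition 2.8 shows that $u$ is a weak solution.\eop

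\subsection{The Case of Monotonicity Conditions}

We impose the following conditions. They are those of \cite{Z}, except that $\ell_r=0$ there.

\medskip
\noindent(H1) $|f(y,z)-f(y,z')|\le C|z-z'|$.

\noindent(H2) $\langle y-y',f(y,z)-f(y',z)\rangle\le\mu_t|y-y'|^2$, with $\mu\in L^1(0,T)$.

\noindent(H3) $f$ is continuous in $y$.

\noindent(H4) For each $r>0$ there are $\zeta_r\in L^1(0,T;L^2)$ and $\ell_r\in L^1(0,T)$, both nonnegative, such that $|f(y,0)-f^0|\le\zeta_r+\ell_r|y|$ for $|y|\le r$.

\noindent(H5) $\phi\in L^2\cap L^\infty$ and $f^0\in(L^2\cap L^\infty)(dt\,dm)$.

\hd{Lemma 3.3} Assume (H5). Let $u$ be a bounded $\R^l$-valued function of the form (2.5) with $\langle u,h\rangle\le|u|(|f^0|+C|Du|)$. Then
$$\|u\|_T^2\le K\Big(\|\phi\|^2+\int_0^T\|f^0_t\|^2dt\Big),\qquad\|u\|_\infty\le K(\|\phi\|_\infty+\|f^0\|_\infty),\eqno(3.1)$$
where $K$ depends only on $T,C,c_1$.

\pf The first bound follows from (2.6) and Gronwall's lemma. For the second, consider the inequality
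$$\int\Phi(u_s)\,dm+c_1\int_s^T\!\!\int\sum_{j=1}^k\Phi''(u)(D_ju,D_ju)\,dm\,dr\le\int\Phi(\phi)\,dm+\int_s^T\!\!\int\Phi'(u)h\,dm\,dr.$$
It is linear in $\Phi$. By (2.6) for $\langle e,u\rangle$, it holds for $\Phi(y)=((\langle e,y\rangle-\kappa)^+)^2$, where $|e|=1$ and $\kappa\ge0$. For $p\ge4$, integrate it against $\kappa^{p-3}d\kappa$ and the uniform measure in $e$. All integrals converge because $u$ is bounded. We obtain the inequality for $\Phi(y)=|y|^p$, which satisfies $\Phi''(y)\ge p|y|^{p-2}I$. Young's inequality now gives
$$\|u_s\|_p^p\le\|\phi\|_p^p+\int_0^T\|f^0_r\|_p^p\,dr+p\Big(1+\frac{C^2}{4c_1}\Big)\int_s^T\|u_r\|_p^p\,dr.$$
Apply Gronwall's lemma, take $p$-th roots and let $p\to\infty$.\eop

\hd{Theorem 3.4} Assume (A1), (G) and (H1)--(H5). Then (1.1) has a weak solution. More precisely, relative to each evolution $P$ there is exactly one mild solution $u$. It is a weak solution and satisfies (3.1) and the energy inequality
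$$\|u_s\|^2+2\int_s^TQ(u_r)\,dr\le\|\phi\|^2+2\int_s^T(f(u_r,Du_r),u_r)\,dr.\eqno(3.2)$$
The mild solutions with terminal values $\phi,\phi'$ satisfy $\|u-u'\|_T\le K\|\phi-\phi'\|$. The constants depend only on $T,C,\mu$ and the constants in (G).

\pf Inequality (3.2) is (2.6). Apply (2.6) to the difference of two mild solutions. With (H1), (H2) and Gronwall's lemma, this gives the Lipschitz estimate and uniqueness.

For existence put $\alpha_t=\int_0^t\mu_rdr$. If $u$ satisfies (2.5), then by (P4) and Fubini's theorem $e^\alpha u$ satisfies it with data $(e^{\alpha_T}\phi,e^\alpha(h-\mu u))$. Weak solutions transform in the same way, and the hypotheses are preserved. So we may assume $\mu=0$.

{\bf Step 1}: {\it Approximation.} Let $p_n$ be the projection onto $\{|z|\le n\}$. By Minty's theorem the equation
$$J-\tfrac1n\big(f(J,p_nz)-f(0,p_nz)\big)=y$$
has a unique solution $J=J_n(y,z)$, measurable in $(t,x)$. By monotonicity, $J$ and $J-y$ are $1$-Lipschitz in $y$, vanish at $y=0$, and are $2C/n$-Lipschitz in $z$. Set
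$$f_n(y,z)=f(J,p_nz)=f(0,p_nz)+n(J-y).$$
Then $f_n$ satisfies the assumptions of Proposition 3.2. Since $|J|\le|y|$, we also have $\langle y,f_n(y,z)\rangle\le|y|(|f^0|+C|z|)$. The corresponding solutions $u^n$ thus satisfy (3.1). Fix $r$ with $\|u^n\|_\infty\le r$ and $\|u^n\|_T\le r$ for all $n$.

{\bf Step 2}: {\it Convergence.} Write
$$z^n=p_nDu^n,\quad J^n=J_n(u^n,Du^n),\quad h^n=f(J^n,z^n),\quad e^n=J^n-u^n.$$
For $n\le n'$ put $w=u^n-u^{n'}$ and
$$\lambda_t=\|f_t^0\|+\|\zeta_r(t)\|+r\ell_r(t)+\|Du^n_t\|+\|Du_t^{n'}\|.$$
As $n,n'$ vary, these functions are uniformly integrable on $[0,T]$, being a fixed $L^1$ function plus a family bounded in $L^2$. For $j=n,n'$ we have $\|h^j_t\|\le K\lambda_t$ and $\|e^j_t\|\le\min(r,K\lambda_t/n)$. Further,
$$\langle h^n-h^{n'},J^n-J^{n'}\rangle\le C|z^n-z^{n'}||J^n-J^{n'}|,\qquad|z^n-z^{n'}|\le|Dw|+|Du^n|^2/n.$$
Since $w=J^n-J^{n'}-(e^n-e^{n'})$, it follows that
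$$(h^n-h^{n'},w)\le C\|Dw\|\|w\|+\frac{2Cr}n\|Du^n\|^2+K\lambda\min(r,K\lambda/n).$$
The time integrals of the last two terms tend to zero as $n\to\infty$, uniformly in $n'$. By (2.6) and Gronwall's lemma, $u^n$ converges in $\|\cdot\|_T$. Its limit $u$ satisfies (3.1).

{\bf Step 3}: {\it Passage to the limit.} We have $J^n\to u$ and $z^n\to Du$ in $L^2(dt\,dm)$, and almost everywhere along a subsequence. Moreover
$$|h^n-f(J^n,Du)|\le C|z^n-Du|,\qquad|f(J^n,Du)|\le|f^0|+C|Du|+\zeta_r+\ell_r|u^n|.$$
The last majorant converges in $L^1(0,T;L^2)$. By (H3) and dominated convergence, $h^n\to f(u,Du)$ in that space. We may therefore pass to the limit in (2.5) and, by (2.2), in Definition 2.3.\eop

\hd{Theorem 3.5} Assume in addition (S). Then the weak solution of (1.1) is unique, belongs to $C([0,T];L^2)^l$ and satisfies (3.2) with equality. There is only one evolution. It is given by a $C_0$-semigroup, and equality holds in (P2).

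\pf Suppose that $w\in bF$, $g\in L^2$ and $\E(w,v)=(g,v)$ for all $v\in\Co$. Take $w_n\to w$ as in Lemma 2.2. By that lemma (S) extends to first arguments in $bF$. Hence $(g,w_n)-Q(w_n)=\E(w-w_n,w_n)\to0$, and so $Q(w)=(g,w)$.

Let $u$ be a weak solution with data $(\phi,h)$. The time averages $u^\delta_t=\delta^{-1}\int_t^{t+\delta}u_rdr$ satisfy $\E(u_t^\delta,v)=(\partial_tu_t^\delta+h_t^\delta,v)$. Therefore
$$\tfrac12\tfrac d{dt}\|u_t^\delta\|^2=Q(u_t^\delta)-(h_t^\delta,u_t^\delta).$$
The same identity for $u^\delta-u^{\delta'}$ shows that $u^\delta$ converges in $L^2$, locally uniformly on $[0,T)$. Backward averages do the same on $(0,T]$. Thus $u$ is continuous in $L^2$ and satisfies the energy equality. Applied to the difference of two weak solutions of (1.1), this gives uniqueness. Uniqueness for the autonomous linear equation determines $P_{s,t}$, shows that it depends only on $t-s$, and gives the semigroup law. Strong continuity is (2.3).\eop

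\section{Martingale representation for the processes}

In Sections 4 and 5 we assume the following.

\medskip
\noindent(C) $c=0$, $\int\langle B,\nabla v\rangle dm=0$ for $v\in\Co$, $P_{s,t}1=1$ and $mP_{s,t}=m$.
\medskip

Thus $Q=\|D\cdot\|^2$ and $F=F^a$. If $m$ is finite and $|\sigma|^2+|B|\in L^1(m)$, the last two conditions follow from the first two by letting $v\to1$ in (P3).

By Kolmogorov's theorem there is a Markov process $(X_t)_{t\in\TT}$ with transition operators $P_{s,t}$ and marginals $m$, under a $\sigma$-finite measure $P^m$. We write $E$ for integration against $P^m$. Martingale theory applies, since a positive density depending on $X_0$ turns $P^m$ into a probability. By (2.3),
$$E|v(X_t)-v(X_s)|^2\le\omega_v(t-s)^2,\qquad v\in\Co.$$
So $X$ is stochastically continuous, and we use a predictable version of it in time integrals. Let $(\mathcal F_t)$ be the usual augmentation of its filtration. Since $L^2(P^m)$ is separable, $\mathcal F_t$ differs from the completed natural $\sigma$-field for at most countably many $t<T$. We delete these times from $\TT$.

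For a partition of $[0,T]$ and $g_i\in L^2$, consider the pair $(M,z)$ consisting of the martingale and the function given by
$$M_T=\sum_i\big(g_{i+1}(X_{t_{i+1}})-E[g_{i+1}(X_{t_{i+1}})|\mathcal F_{t_i}]\big),\qquad z_r=DP_{r,t_{i+1}}g_{i+1}\quad(t_i<r\le t_{i+1}).$$
These pairs form a vector space, as one sees by refining partitions. Let $\mathcal M$ be its closure in $L^2(P^m)\times L^2(dt\,dm;\R^k)$. It is also weakly closed.

\hd{Lemma 4.1} For $(M,z)\in\mathcal M$, the process $\langle M\rangle_t-2\int_0^t|z_r(X_r)|^2dr$ is nondecreasing.

\pf The process is predictable and of finite variation, so it suffices to show that it is a submartingale. We prove
$$E[G(M_t-M_s)^2]\ge2E\Big[G\int_s^t|z_r(X_r)|^2dr\Big]$$
for $s<t$ in $\TT$ and bounded $\mathcal F_s$-measurable $G\ge0$ in $L^2(P^m)$. This inequality passes to limits and is additive over adjacent intervals. We may thus assume that on $[s,t]$ we have $z=Du$ and $M_r-M_s=u_r(X_r)-u_s(X_s)$, where $u_r=P_{r,t}g$ and $g$ is bounded.

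For a path $y$ write $\delta_iy=y_{t_{i+1}}(X_{t_{i+1}})-y_{t_i}(X_{t_i})$. Conditional expectation minimizes the mean square error, so
$$\Lambda_\pi(y)\le\sum_iE|\delta_iy|^2.\eqno(4.1)$$
Define $\rho_r$ by $\rho_r(X_r)=E[G|X_r]$. This is a reverse martingale on $\TT\cap[s,t]$, and $\rho_r=P_{s,r}^*\rho_s$. Hence $\rho$ is regular and $\sum_iE|\delta_i\rho|^2\le EG^2$. Put $w=\min(\sqrt\rho,n\rho)$. Then $\sum_iE|\delta_iw|^2\le n^2EG^2$, so $w\in L^2(s,t;F)$ by Lemma 2.7.

For $\lambda>0$ let $y=\lambda^{-1}w\,(\cos\lambda u,\sin\lambda u)$. Then
$$|Dy|^2\ge w^2|Du|^2,\qquad|\delta_iy|\le w_{t_i}(X_{t_i})|\delta_iu|+\lambda^{-1}|\delta_iw|.$$
By the Markov property,
$$\sum_iE[\rho_{t_i}(X_{t_i})|\delta_iu|^2]=\sum_iE[G|\delta_iu|^2]=E[G(M_t-M_s)^2].$$
Lemma 2.7, (4.1) and Minkowski's inequality yield
$$\Big(2\int_s^t\!\!\int w^2|Du|^2dm\,dr\Big)^{1/2}\le E[G(M_t-M_s)^2]^{1/2}+\frac n\lambda(EG^2)^{1/2}.$$
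Let $\lambda\to\infty$, and then $n\to\infty$, so that $w^2\uparrow\rho$.\eop

\hd{Lemma 4.2} For $v\in\Co$ the sums $\sum_i(v(X_{t_{i+1}})-E[v(X_{t_{i+1}})|\mathcal F_{t_i}])$ converge in $L^2(P^m)$ to the terminal value of a martingale $M^v$. We have $(M^v,Dv)\in\mathcal M$ and
$$\langle M,M^v\rangle_t=2\int_0^t\langle z_r,Dv\rangle(X_r)\,dr\qquad\text{for all }(M,z)\in\mathcal M.\eqno(4.2)$$

\pf The squared norm of the sum is at most $\Lambda_\pi(v)$. By (P2) and (P3),
$$2\int_0^T\|Dv^\pi_r\|^2dr\le\Lambda_\pi(v)\le2\sum_i(v-P_iv,v)=2\int_0^T\E(v_r^\pi,v)\,dr.$$
By (2.1) these quantities are bounded. By Lemma 2.7 and (2.2), the right side tends to $2T\|Dv\|^2$. Every weak limit point of the sums therefore gives a pair $(M^v,Dv)\in\mathcal M$ with $E|M_T^v|^2\le2T\|Dv\|^2$. Lemma 4.1 forces $\langle M^v\rangle_t=2\int_0^t|Dv|^2(X_r)dr$. Apply Lemma 4.1 to $(M+\lambda M^v,z+\lambda Dv)$ and let $\lambda\to\pm\infty$ to get (4.2). By (4.2) any two limit points coincide. Since the norms converge, the convergence is strong.\eop

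Let $\psi$ be predictable and $\R^d$-valued, with $E\int_0^T|\psi_r\sigma(X_r)|^2dr<\infty$. Take $v_n^i\in\Co$ equal to $x_i$ on $\{|x|<n\}$. The integral against the coordinate martingales is
$$\int\psi.dM=\lim_{n\to\infty}\sum_{i=1}^d\int\psi^i1_{\{|X|<n,\,|\psi|<n\}}\,dM^{v_n^i}.$$
By (4.2) the limit exists in $L^2(P^m)$ and has bracket $2\int|\psi\sigma(X)|^2dr$. We call a square integrable martingale $N$ {\it orthogonal} if $N_0=0$ and $\langle N,M^v\rangle=0$ for all $v\in\Co$.

\hd{Theorem 4.3} Let $u$ be given by (2.5) and let $\psi\in\tilde\nabla u$. There is an orthogonal martingale $N$ such that for each $t\in\TT$, $P^m$-a.e.,
$$u_t(X_t)=\phi(X_T)+\int_t^Th_r(X_r)\,dr-\int_t^T\psi_r(X_r).dM_r-(N_T-N_t).$$

\pf Put $\xi=\phi(X_T)+\int_0^Th_r(X_r)dr$ and $M^u_t=E[\xi|\mathcal F_t]-E[\xi|\mathcal F_0]$. Consider the element of $\mathcal M$ with $g_i=u_{t_i}$. The squared distance of its martingale from $M^u$ is at most $\sum_i(\int_{t_i}^{t_{i+1}}\|h_r\|dr)^2$, which tends to zero. Its second component $Du^\pi$ tends weakly to $Du$, by (2.7) and Lemma 2.7. Thus $(M^u,Du)\in\mathcal M$. By (4.2), $N=M^u-\int\psi(X).dM$ is orthogonal. The formula follows from the Markov property.\eop

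\hd{Theorem 4.4} The following are equivalent.

(i) Every $\xi\in L^2(\mathcal F_T,P^m)$ has the form $\xi=E[\xi|\mathcal F_0]+\int_0^T\psi.dM$.

(ii) Equality holds in (P2) for all $g\in L^2$ and all $s<t$ in $\TT$.

\noindent Both hold under (S). Both also hold if $B=\sigma\beta$ with $\beta\in L^2_{\rm loc}(m;\R^k)$ and $X$ has a version with bounded paths.

\pf Apply Theorem 4.3 on $[0,t]$ to $u_r=P_{r,t}g$. Then
$$E(N_t-N_s)^2=\|g\|^2-\|u_s\|^2-2\int_s^tQ(u_r)\,dr.$$
Under (i) every orthogonal martingale vanishes, so (ii) holds. Under (ii), $g(X_t)=P_{s,t}g(X_s)+\int_s^t\psi(X).dM$. Let $\xi=\prod_{i=1}^ng_i(X_{t_i})$, with $g_i\in L^2\cap L^\infty$ and $s<t_1<\dots<t_n$ in $\TT$. By induction on $n$, $\xi-E[\xi|\mathcal F_s]$ is a stochastic integral. Let $s\downarrow0$. Such products are total and the integrals form a closed space, so (i) follows. Under (S), (ii) holds by Theorem 3.5.

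In the last case it suffices to prove $N_t=N_s$ for bounded $g$ and $s>0$. Let $0\le\chi\in\Co$ equal $1$ on $\{|x|\le R\}$. By Lemma 2.2, $\E(w,v)=(Dw,Dv)+\int v\langle\beta,Dw\rangle dm$, and (P3) extends to test functions in $\chi\cdot bF$. Test the equation for the backward time averages $u^\delta$ with $\chi u^\delta$. These averages converge in $L^2$ at $s$ and $t$, by (P4) and (2.3). In the limit,
$$(g^2-u_s^2,\chi)-\int_s^t\E(u_r^2,\chi)\,dr=2\int_s^t\!\!\int\chi|Du|^2dm\,dr.\eqno(4.3)$$
On the other hand, (P3) gives
$$\sum_iE[\chi(X_{t_i})|\delta_iu|^2]=\sum_i(P_i(u^2_{t_{i+1}})-u_{t_i}^2,\chi)=(g^2-u_s^2,\chi)-\int_s^t\E((u^2)_r^\pi,\chi)\,dr.$$
By (4.1), $\Lambda_\pi(u^2)\le4\|g\|_\infty^2\|g\|^2$. So the last expression tends to the left side of (4.3), by Lemma 2.7 and (2.2). The contribution of the bracket of $\int\psi(X).dM$ to the first sum tends to the right side of (4.3), by stochastic continuity. Hence
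$$\sum_iE\big[\chi(X_{t_i})(\langle N\rangle_{t_{i+1}}-\langle N\rangle_{t_i})\big]\to0.$$
Thus $\langle N\rangle_t=\langle N\rangle_s$ on $\{\sup|X|\le R\}$. Let $R\to\infty$.\eop

\section{BSDE's and Weak Solutions}

We consider
$$Y_t=\phi(X_T)+\int_t^Tf(r,X_r,Y_r,Z_r\sigma(X_r))\,dr-\int_t^TZ_r.dM_r-(N_T-N_t).\eqno(5.1)$$
A solution is a triple in which $Y$ is adapted and c\`adl\`ag, $Z$ is predictable, $N$ is orthogonal, and
$$E\Big[\sup_t|Y_t|^2+\int_0^T|Z_r\sigma(X_r)|^2dr+\Big(\int_0^T|f(r,X_r,Y_r,Z_r\sigma(X_r))|dr\Big)^2\Big]<\infty.$$

\hd{Theorem 5.1} Assume (A1), (C) and (H1)--(H5), and let $u$ be the mild solution relative to $P$. Then (5.1) has a solution, and $(Y,Z\sigma(X),N)$ is unique. It satisfies $Y_t=u_t(X_t)$ for $t\in\TT$ and $Z_t\sigma(X_t)=Du_t(X_t)$, $dt\times P^m$-a.e. If the equivalent conditions of Theorem 4.4 hold, then $N=0$.

\pf Apply Theorem 4.3 with $h=f(u,Du)$, and let $Y$ be the right side of its formula. The integrability follows from $h\in L^1(0,T;L^2)$ and Doob's inequality. For the difference $(\bar Y,\bar Z,\bar N)$ of two solutions, It\^o's formula, (H1) and (H2) give
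$$E|\bar Y_t|^2+2E\int_t^T|\bar Z\sigma|^2dr+E|\bar N_T-\bar N_t|^2\le2E\int_t^T\big(\mu_r|\bar Y|^2+C|\bar Y||\bar Z\sigma|\big)dr.$$
Gronwall's lemma yields uniqueness. The last assertion follows from Theorem 4.4(i).\eop

\section{Further Examples}

\hd{Example 6.1} Let $m=dx$ and $\sigma\in W^{1,2}_{\rm loc}$. Then $D$ has a densely defined adjoint, so (A1) holds. By Remark 2.1(i), Theorem 3.4 applies to every $B\in L^1_{\rm loc}$ whose divergence is locally integrable and bounded above. For $\sigma=0$ it gives bounded weak solutions of the transport system
$$\partial_tu-\langle B,\nabla\rangle u+f(t,x,u)=0,$$
for instance with $f=(1-|u|^2)u$. It also applies to the kinetic operator $L=\Delta_v+\langle v,\nabla_x\rangle+\langle b(x),\nabla_v\rangle$ with any $b\in L^1_{\rm loc}$, and with $f$ depending on $\nabla_vu$. In neither case does the drift lie in the range of $\sigma$.

\hd{Example 6.2} Consider three half-lines in $\R^2$: the edge $e_0$ is parametrized by $\gamma(x)=(x,0)$, $x<0$, and the edges $e_\pm$ by $\gamma(x)=(x,\pm x)$, $x>0$. Let $m=2dx$ on $e_0$ and $m=dx$ on $e_\pm$. Primes denote derivatives in $x$ along the edges. Take
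$$\sigma=|x|^{1/2}\gamma',\qquad B=\epsilon\gamma'\quad(\epsilon=\pm1),\qquad c=0.$$
The field $B$ is divergence-free for $m$, and $B=\sigma\beta$ with $|\beta|=|x|^{-1/2}$. Thus $\beta$ lies in weak $L^2(m)$ and in $L^p_{\rm loc}(m)$ for all $p<2$. Local ellipticity on the open edges gives (A1), hence (G), and
$$\E(u,v)=\int(|x|u'-\epsilon u)v'\,dm.$$
Since $\int_0^1dx/x=\infty$, there are cutoffs at the origin of arbitrarily small energy. Hence the functions displayed below belong to $F$, although they are discontinuous there.

(a) {\it For $\epsilon=1$ weak solutions are not unique.} Put $u_t=\pm e^{-x/(T-t)}$ on $e_\pm$ and $u_t=0$ on $e_0$. Then $\|u_t\|^2=T-t$, $Q(u_t)=1/2$ and $\partial_tu+(xu'-u)'=0$ on $e_\pm$. The two boundary terms at the origin cancel. So $u$ is a nonzero weak solution with zero data.

(b) {\it For $\epsilon=-1$ there is exactly one evolution. It satisfies (C), and martingale representation fails for it.}

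Let $w\in bF$ and $g\in L^2$ satisfy $\E(w,v)=(g,v)$ on $\Co$. The flux $J=|x|w'+w$ has $J'=-g$ on each edge. It has limits $J_0,J_\pm$ at the origin, with $2J_0=J_++J_-$. On $e_\pm$ we have $(xw)'=J$, and on $e_0$ we have $(w/x)'=-J/x^2$. As $w$ is bounded, integration shows that it has the same three limits as $J$. Integrating by parts,
$$(g,w)=Q(w)+\tfrac12(J_+^2+J_-^2)-J_0^2=Q(w)+\tfrac14(J_+-J_-)^2\ge0.$$
The terms at infinity vanish along a sequence, because $(|xww'|+w^2)|x|^{-1/2}$ is integrable there. Now extend a weak solution with zero data by zero for $t>T$. Its forward time averages satisfy $\frac d{dt}\|u^\delta_t\|^2\ge0$ and $u^\delta_T=0$, so they vanish. Hence weak solutions of the linear equation are unique, and so is the evolution.

Let $\eta_R=\eta(x/R)$, where $\eta$ is a smooth cutoff equal to $1$ on $[-1,1]$. Taking $v=\eta_R$ in (P3) and letting $R\to\infty$ gives $mP_{s,t}=m$. By uniqueness, $\eta_R=P_{s,t}\eta_R-\int_s^tP_{s,r}L\eta_R\,dr$. Since $|L\eta_R|\le K/R$, we get $P_{s,t}1=1$.

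Finally, let $\lambda=(1+T-t)^{-1}$, and put $u_t=\pm\lambda^2e^{-\lambda x}$ on $e_\pm$ and $u_t=0$ on $e_0$. As in (a), this is a weak solution with $h=0$, so $u_t=P_{t,T}u_T$. But
$$\tfrac d{dt}\|u_t\|^2=3\lambda^4,\qquad2Q(u_t)=\lambda^4.$$
Thus condition (ii) of Theorem 4.4 fails, and the term $N$ in (5.1) cannot be omitted.

\section*{Appendix A. The set $\mathcal S$ is nonempty}

We mollify the measure together with the coefficients, as in proofs of the superposition principle; see \cite{F}. Let $\rho_n$ be a smooth probability density supported in $\{|y|\le1/n\}$. Put $\tau_yv=v(\cdot+y)$ and $O_n=\{|x|<n\}$. For $w,v\in\Co(O_n)$ define
$$(w,v)_n=\int(\tau_yw,\tau_yv)\rho_n(y)\,dy+\frac1n\int wv\,dx,$$
$$\E_n(w,v)=\int\E(\tau_yw,\tau_yv)\rho_n(y)\,dy+\frac1n\int\langle\nabla w,\nabla v\rangle\,dx.$$
The first is the product of $H_n=L^2(O_n,(m*\rho_n+1/n)dx)$. The second is a nonnegative uniformly elliptic form of type (1.2) with bounded coefficients. With domain $H_0^1(O_n)$ it generates a contraction semigroup $T^n_t$ on $H_n$, which is sub-Markovian by the weak maximum principle.

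Define $R_n:H_n\to L^2$ by $R_nw=\int\tau_yw\,\rho_n(y)dy\in\Co$. Its adjoint is $R_n^*g=((gm)*\rho_n)/(m*\rho_n+1/n)$ on $O_n$. Both operators are sub-Markovian. Jensen's inequality and density give
$$\|R_nw\|\le\|w\|_n,\qquad Q(R_nw)\le\E_n(w,w),\qquad w\in H^1_0(O_n).$$
Hence $U^n_t=R_nT_t^nR_n^*$ is sub-Markovian and satisfies
$$\|U^n_tg\|^2+2\int_0^tQ(U_r^ng)\,dr\le\|g\|^2.$$

Fix $v\in\Co$. Since $R_nv\to v$ in $L^2$ and $\|v\|_n\to\|v\|$,
$$\|R_n^*v-v\|_n^2\le\|v\|^2-2(v,R_nv)+\|v\|_n^2\to0.$$
For $w\in\Co(O_n)$ and large $n$,
$$\E_n(w,v)-\E(R_nw,v)=\int\E(\tau_yw,\tau_yv-v)\rho_n(y)\,dy+\frac1n\int\langle\nabla w,\nabla v\rangle dx.$$
By (2.1) the absolute value of this is at most $K_vn^{-1/2}(\E_n(w,w)^{1/2}+\|w\|_\infty)$. This bound extends to bounded $w\in H_0^1(O_n)$. Insert the two estimates into the weak equation for $T^n_tR_n^*g$, where $g\in L^2\cap L^\infty$. We obtain
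$$(U^n_tg,v)+\int_0^t\E(U^n_rg,v)\,dr=(g,v)+o(1)$$
uniformly in $t\le T$. The integrals are equicontinuous in $t$ by (2.1). Along a diagonal subsequence, $U^n_t$ therefore converges weakly for every $t$ to a weakly continuous family $U_t$. By lower semicontinuity and (2.2), $U_{s,t}=U_{t-s}$ is a solution family.

By Sz.-Nagy's theorem \cite{SF}, a contraction $C_0$-semigroup is the compression of a unitary group. So the kernels $U^n_{t-s}$, extended by adjoints to $s>t$, are positive definite. The same holds for their limit, and $U\in\mathcal S$.\eop

\section*{Appendix B. Comparison with the assumptions of \cite{Z}}

Under (A1)--(A3) of \cite{Z} we have $\E(u,v)=\mathcal A(u,v)+\int v\langle\beta,Du\rangle dm$. Here $\mathcal A$ is a closable sectorial form of type (1.2) satisfying G\aa rding's inequality, $\beta=b\sigma\in L^2$, and for some $\alpha\ge0$,
$$q(v):=\int v\langle\beta,Dv\rangle\,dm+\frac\alpha2\|v\|^2\ge0,\qquad v\in\Co.$$
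G\aa rding's inequality for $\E$ and condition (S) follow at once. The form $q$ is the value at $v^2$ of a distribution that is nonnegative on squares. Hence $q(v)=\int v^2d\nu$ for a Radon measure $\nu$. Moreover
$$q(v)\le\|v\|_\infty\|\beta\|\|Dv\|+\tfrac\alpha2\|v\|^2.\eqno({\rm B}.1)$$
Let $v_n\in\Co$ be Cauchy for $\tilde\E$ and tend to zero in $L^2$. Then $\mathcal A(v_n,v_n)\to0$, $Dv_n\to0$, and $v_n$ converges in $L^2(\nu)$. By (B.1), $q(\arctan v_n)\to0$, so that limit is zero. This proves (G).

Lemma 2.2 for $\mathcal A$ and (B.1) show that bounded elements of the domain of $\mathcal A$ belong to $F$ and satisfy (B.1). They also show that our extension of $\E$ agrees with the one in \cite{Z}. The solutions of \cite[Theorems 3.8 and 3.11]{Z} are bounded and satisfy the weak relation \cite[(2.9)]{Z}. They are therefore weak solutions in our sense, and by Theorem 3.5 they coincide with the solution of Theorem 3.4.

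\end{document}
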